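\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\step}[1]{\medskip{\flushleft\bf #1}\medskip}
\numberwithin{equation}{section}

\begin{document}
\title[An uncertainty principle for multiplicative chaos]{A sharp uncertainty principle for\\ Gaussian multiplicative chaos}
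\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a sub-critical Gaussian multiplicative chaos on $\T^d$ and let $\Lambda\subset\Z^d$ be an arbitrary set of frequencies. We prove that if the macroscopic Hausdorff dimension of $\Lambda$ exceeds $\dim_H(\mu)$, then almost surely no non-zero measure $f\mu$ with $f\in L\log L(\mu)$ has vanishing Fourier coefficients on $\Lambda$. If an upper version of this dimension is below $\dim_H(\mu)$, then $\mu$ is equivalent to a probability measure whose Fourier coefficients all vanish on $\Lambda\setminus\{0\}$. For regular sets $\Lambda$ we obtain a necessary and sufficient condition for the completeness of the exponentials in $L^2(\mu)$. For instance, on the circle, the system $\{e^{2\pi i n^kx}\}_{n\ge1}$ is complete if and only if $\gamma^2\ge2(1-1/k)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

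Gaussian multiplicative chaos (GMC) is a singular random measure with polynomial Fourier decay. The exact rate of decay, conjectured by Garban and Vargas \cite{GV23}, was established by Lin, Qiu and Tan \cite{LQT24,LQT25}, and on tori of all dimensions in \cite{CLQ25,OV26}. These results describe one measure at all frequencies. In this paper we prescribe the frequencies and let the measure vary in the class of the chaos.

\subsection{Informal description of main results}
Fix $\Lambda\subset\Z^d$ and sample a GMC measure $\mu$. Can one choose a non-zero density $f$, with full knowledge of $\mu$, so that $\widehat{f\mu}$ vanishes on $\Lambda$? By duality, this is the completeness problem for the exponentials with frequencies in $\Lambda$. For the Lebesgue measure on an interval, the Beurling--Malliavin theorem \cite{BM67} answers it by comparing a density of $\Lambda$ with the length of the interval. For GMC, we find that the answer is a comparison of dimensions:
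\begin{center}
{\it The critical dimension of $\Lambda$ is the Hausdorff dimension of the chaos.}
\end{center}
No arithmetic or pseudo-randomness assumption is made on $\Lambda$. In every dimension and in the whole sub-critical range, we prove:
\begin{itemize}
\item Uniqueness: on a large set $\Lambda$, the coefficients $\widehat{f\mu}$ cannot vanish, and cannot even decay at a polynomial rate better than that of a Salem measure (see Theorem~\ref{thmA}).
\item Spectral gaps: on a small set $\Lambda$, all the coefficients of some probability measure equivalent to $\mu$ vanish (see Theorem~\ref{thmB}).
\item Interpolation: on a uniformly small set $\Lambda$, the coefficients $\widehat{f\mu}$ can be prescribed freely (see Theorem~\ref{thmC}).
\item Regular sets: the completeness problem in $L^2(\mu)$ is solved, including the borderline case (see Corollary~\ref{cor-reg}).
\end{itemize}

\subsection{The uncertainty principle}

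\subsubsection{General framework}
Let $\T^d=\R^d/\Z^d$, with distance $|x-y|$. Let $X$ be a centered Gaussian field on $\T^d$ whose covariance is smooth off the diagonal and equals
\[
\log\frac1{|x-y|}+G(x,y)\quad\text{near the diagonal, with $G$ smooth}.
\]
The circle field of \cite{GV23} is an example. Fix $\gamma\in(0,\sqrt{2d})$ and let $\mu$ be the associated GMC measure; see \cite{Kah85,RV14,Ber17} for background. Throughout the paper,
\[
s:=d-\gamma^2/2,
\]
which is the almost sure Hausdorff dimension of $\mu$. We write $e_\xi(x)=e^{2\pi i\xi\cdot x}$ and $\widehat\nu(\xi)=\int e_{-\xi}\dd\nu$. The space $L\log L(\mu)$ consists of the complex functions with $\int|f|\log(2+|f|)\dd\mu<\infty$. It contains $L^p(\mu)$ for every $p>1$.

\subsubsection{Dimensions of frequency sets}
Let $B(\xi,L)$ denote a closed ball. For $\Lambda\subset\Z^d$, $\sigma>0$ and $n\ge1$, define the normalized Hausdorff content
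\[
H_n^\sigma(\Lambda):=\inf\Big\{\sum_i(L_ie^{-n})^\sigma:\ \Lambda\cap B(0,e^n)\subset\bigcup_iB(\xi_i,L_i),\ \xi_i\in\Z^d,\ L_i\ge1\Big\}\le1,
\]
and set
\begin{align*}
\Dim\Lambda&:=\inf\Big\{\sigma>0:\sum_nH_n^\sigma(\Lambda)<\infty\Big\},\\
\Dim^*\Lambda&:=\inf\Big\{\sigma>0:\limsup_{n\to\infty}H_n^\sigma(\Lambda)^{1/n}<1\Big\}.
\end{align*}
The first quantity is the macroscopic Hausdorff dimension of Barlow and Taylor \cite{BT92}. The second asks that the same series converge geometrically. Covering by unit balls gives
\[
\Dim\Lambda\le\Dim^*\Lambda\le\limsup_{R\to\infty}\frac{\log(1+\#(\Lambda\cap B(0,R)))}{\log R}\le d.
\]

\subsubsection{The main theorems}
In all statements, $\Lambda$ is deterministic.

\begin{mainthm}[Uniqueness]\label{thmA}
Suppose that $\Dim\Lambda>s$, or that $\liminf_nH_n^s(\Lambda)>0$. Then almost surely, for every non-zero $f\in L\log L(\mu)$ and every $\theta>s/2$,
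\begin{equation}\label{eq-A}
\sup_{\xi\in\Lambda}\,(1+|\xi|)^\theta\,|\widehat{f\mu}(\xi)|=\infty.
\end{equation}
In particular, $f$ is determined by $\widehat{f\mu}|_\Lambda$, and $\{e_\xi\}_{\xi\in\Lambda}$ is complete in $L^p(\mu)$ for all $1\le p<\infty$.
\end{mainthm}

For $\Lambda=\Z^d$, the assertion \eqref{eq-A} is the classical inequality $\dim_F\le\dim_H$. Thus this inequality can be detected on every set of dimension greater than $s$. On smaller sets it fails completely.

\begin{mainthm}[Spectral gaps]\label{thmB}
Suppose that $\Dim^*\Lambda<s$ and $0\notin\Lambda$. Then almost surely there is a probability measure $\nu=f\mu$, with $f\in L\log L(\mu)$ and $f>0$ $\mu$-almost everywhere, such that
\[
\widehat\nu(\xi)=0\quad\text{for all }\xi\in\Lambda.
\]
\end{mainthm}

\begin{mainthm}[Interpolation]\label{thmC}
Suppose that for some $C<\infty$ and $0<\beta<s$,
\begin{equation}\label{eq-upper}
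\#(\Lambda\cap B(\xi,R))\le CR^\beta\quad\text{for all $\xi\in\Z^d$ and $R\ge1$}.
\end{equation}
Then almost surely there is a positive measure $\mu'$, with bounded density with respect to $\mu$, such that for all finitely supported sequences $(c_\xi)$,
\[
\frac12\sum_{\xi\in\Lambda}|c_\xi|^2\le\int\Big|\sum_{\xi\in\Lambda}c_\xi e_\xi\Big|^2\dd\mu'\le\frac32\sum_{\xi\in\Lambda}|c_\xi|^2.
\]
Consequently, every element of $\ell^2(\Lambda)$ equals $\widehat{f\mu}|_\Lambda$ for some $f\in L^2(\mu)$.
\end{mainthm}

\begin{remark*}
The Fourier dimension $D_{\gamma,d}$ of $\mu$ equals $d-\gamma^2$ for $\gamma^2\le d/2$ and $(\sqrt{2d}-\gamma)^2$ otherwise \cite{LQT25,OV26}. It is strictly smaller than $s$. Inserting the optimal Fourier decay into Schur's test for the Gram matrix $(\widehat\mu(\xi-\xi'))$ only handles $\beta<D_{\gamma,d}/2$. Our proofs do not use Fourier decay.
\end{remark*}

\begin{remark*}
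For self-similar measures, the dimension bounds the size of a Fourier frame from above \cite{DHSW11}. It does not govern completeness, since orthogonal bases can be arbitrarily sparse \cite{AL20}. The closest analogues of our results are the uncertainty principles on finite groups in which one of the two sets is random \cite{CRT06,RuV08,Tro08}.
\end{remark*}

\subsection{Regular frequency sets}
For $\beta>0$, we call $\Lambda$ {\it $\beta$-regular} if \eqref{eq-upper} holds and $\#(\Lambda\cap B(0,R))\ge cR^\beta$ for some $c>0$ and all large $R$.

\begin{corollary}\label{cor-reg}
Let $\Lambda$ be $\beta$-regular. Then $\{e_\xi\}_{\xi\in\Lambda}$ is almost surely complete in $L^2(\mu)$ if $\beta\ge d-\gamma^2/2$, and almost surely incomplete otherwise.
\end{corollary}

\begin{corollary}[A M\"untz-type theorem]\label{cor-muntz}
Let $d=1$ and let $Q\in\Z[x]$ have degree $k\ge1$. Almost surely, $\{e_{Q(n)}\}_{n\ge1}$ is complete in $L^2(\mu)$ if and only if
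\[
\gamma^2\ge2(1-1/k).
\]
The exponentials with prime frequencies are almost surely complete for every $\gamma\in(0,\sqrt2)$.
\end{corollary}

In the language of prediction theory, the stationary complex Gaussian sequence with spectral measure $\mu$ is determined by its values at the perfect squares exactly when $\gamma\ge1$.

\begin{corollary}[Uniform marginals]\label{cor-marg}
Let $d\ge2$. Almost surely, $\mu$ is equivalent to a probability measure $f\mu$ with $f\in L\log L(\mu)$ and uniform one-dimensional marginals if and only if $\gamma^2<2(d-1)$.
\end{corollary}

\subsection{Irregular frequency sets}
One cannot replace $\Dim^*$ by $\Dim$ in Theorem~\ref{thmB}. The Fourier dimension reappears in the following counterexamples.

\begin{proposition}\label{prop-gap}
Let $\gamma^2\le d/2$ and $D_{\gamma,d}<\beta<s$. There is a set $\Lambda\not\ni0$ with $\Dim\Lambda=\beta$ such that almost surely no non-zero $f\in L\log L(\mu)$ satisfies $\widehat{f\mu}|_\Lambda=0$.
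\end{proposition}

\begin{remark*}
We do not have a complete criterion when $\Dim\Lambda\le s\le\Dim^*\Lambda$. We also do not know whether Theorem~\ref{thmA} holds for all $f\in L^1(\mu)$, or whether one can take $f\in L^2(\mu)$ in Theorem~\ref{thmB}.
\end{remark*}

\subsection{Organization of the paper}
In \S\ref{S-outline} we outline the proofs and collect standard facts. The corollaries are derived in \S\ref{S-cor}. Theorem~\ref{thmA} and Proposition~\ref{prop-gap} are proved in \S\ref{S-A}, Theorem~\ref{thmB} in \S\ref{S-B}, and Theorem~\ref{thmC} in \S\ref{S-C}. The last three sections are independent of each other.

\section{Outline of the proofs}\label{S-outline}

\subsection{The three constructions}
For Theorem~\ref{thmA}, we approximate a given exponential by a polynomial with spectrum in $\Lambda$, which plays the role of the dual certificate in \cite{CRT06}. Our polynomial is a stochastic integral, over the thick points, against the white noise that generates $\mu$. Seen from a $\mu$-typical point, this noise has a drift, and the drift produces the exponential. The size of $\Lambda$ controls the remaining martingale.

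For Theorem~\ref{thmB}, we run Kahane's martingale after removing from the noise the directions that would change the Fourier coefficients on $\Lambda$. Projecting the noise to preserve linear constraints is an idea from discrepancy theory \cite{LM15}, and the entropy computation is in the spirit of stochastic localization \cite{Eld20}. The main point here is to bound the entropy cost by the Hausdorff content of $\Lambda$.

For Theorem~\ref{thmC}, we apply the chaining estimate of Rudelson and Vershynin \cite{RuV08} to each layer of a truncated chaos. A related scale-by-scale use of Bourgain's $\Lambda(p)$ theorem appears in \cite{LW18}.

\subsection{The white noise model}
Fix a radial function $0\le\kappa\in C^\infty(\R^d)$ supported in $B(0,1/10)$ with $\int\kappa^2=1$, and put $\Phi=\kappa*\kappa$. Then $0\le\Phi\le\Phi(0)=1$. Let $W$ be a white noise on $[0,\infty)\times\T^d$, with filtration $(\F_t)$ in the first variable. Define
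\[
\kappa_x(u,y):=e^{du/2}\kappa(e^u(x-y)),\quad X_t(x):=W(\kappa_x\one_{u\le t}),\quad\mu_t(x):=e^{\gamma X_t(x)-\gamma^2t/2},
\]
where $x-y$ is identified with its shortest representative in $\R^d$. Then
\[
\E[X_t(x)X_t(y)]=\int_0^t\Phi(e^u(x-y))\dd u,
\]
and $\mu_t(x)\dd x$ converges weakly almost surely \cite{Kah87}. The limit is the GMC of $X_\infty$, since sub-critical GMC does not depend on the regularization \cite{Sha16,Ber17}.

It suffices to treat this model, by a standard comparison (compare \cite{JSW19,OV26}). Indeed, the covariances of $X$ and $X_\infty$ differ by a smooth kernel $\sum g_{\xi\xi'}e_\xi(x)e_{-\xi'}(y)$. Put $a_\xi=\sum_{\xi'}|g_{\xi\xi'}|$. Both $\operatorname{diag}(a)$ and $g+\operatorname{diag}(a)$ are positive semi-definite with rapidly decreasing entries. Hence $X+Y$ and $X_\infty+Y'$ have the same law for suitable independent smooth Gaussian fields $Y,Y'$. The two GMC measures can therefore be coupled so that they differ by a continuous positive density, and none of our statements is affected by such a density. From now on, $\mu=\lim_t\mu_t(x)\dd x$.

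We write $A\lesssim B$ for $A\le CB$, where $C$ depends only on $\Lambda$ and on parameters that have been fixed. Dudley's inequality and Gaussian concentration give, for $0\le t<t'$, a multi-index $\alpha$ and $q\ge1$,
\begin{equation}\label{eq-sup}
\big\|\,\|\partial^\alpha(X_{t'}-X_t)\|_\infty\big\|_{L^q(\PP)}\lesssim_{\alpha,q}e^{|\alpha|t'}\sqrt{(t'-t)(1+t')}.
\end{equation}

The {\it rooted measure} is $\QQ(\mathrm d\omega,\mathrm dx)=\PP(\mathrm d\omega)\mu(\omega,\mathrm dx)$. By uniform integrability and Girsanov's theorem, $\QQ=\PP_x(\mathrm d\omega)\dd x$, where under $\PP_x$,
\begin{equation}\label{eq-root}
W=\widetilde W+\gamma\kappa_x(u,y)\dd u\dd y\quad\text{with $\widetilde W$ a white noise}.
\end{equation}
We denote the corresponding expectation by $\E_x$.

\subsection{Two kernels}
Periodizing dilates of fixed Schwartz functions, we obtain for each $\rho\ge1$ real even trigonometric polynomials $\varphi_\rho$ and $\Psi_\rho$ such that:
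\begin{itemize}
\item $|\varphi_\rho(z)|+|\Psi_\rho(z)|\lesssim_N\rho^d(1+\rho|z|)^{-N}$ for every $N$;
\item $\varphi_\rho\ge0$ has integral $1$ and spectrum in $B(0,\rho)$, and $\varphi_\rho\gtrsim\rho^d$ on $B(0,1/\rho)$;
\item $\Psi_\rho$ has spectrum in $B(0,2\rho)$, $\widehat\Psi_\rho=1$ on $B(0,\rho)$, and $\|w-\Psi_\rho*w\|_\infty\lesssim_m\rho^{-m}\|w\|_{C^m}$ for every $m$.
\end{itemize}

\section{Completeness for regular frequency sets}\label{S-cor}
In this section we derive the corollaries from the main theorems. In estimating $H_n^\sigma$ from below, we may restrict to covers with all $L_i\le e^n$.

\begin{proof}[Proof of Corollary~\ref{cor-reg}]
By regularity, for large $n$ every cover of $\Lambda\cap B(0,e^n)$ satisfies $\sum_iL_i^\beta\gtrsim e^{\beta n}$. If $\beta\ge s$, then $H_n^s(\Lambda)\ge H_n^\beta(\Lambda)\gtrsim1$, and Theorem~\ref{thmA} applies. If $\beta<s$, choose $\xi_0\notin\Lambda$. Theorem~\ref{thmC} for $\Lambda\cup\{\xi_0\}$ gives $f\in L^2(\mu)$ with $\widehat{f\mu}|_\Lambda=0$ and $\widehat{f\mu}(\xi_0)=1$.
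\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-muntz}]
We have $|Q(n)-Q(m)|\gtrsim|n-m|^k$ for large $n,m$, so the range of $Q$ is $(1/k)$-regular. For the primes and $\sigma\le1$, Chebyshev's estimate gives $H_n^\sigma\ge H_n^1\gtrsim1/n$. Hence their dimension is $1>s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-marg}]
A probability measure has uniform marginals exactly when its coefficients vanish at the non-zero points of the coordinate axes. This set is $1$-regular. Apply Theorem~\ref{thmB} if $s>1$ and Theorem~\ref{thmA} if $s\le1$.
\end{proof}

\section{Uniqueness on large frequency sets}\label{S-A}
In this section we prove Theorem~\ref{thmA} and Proposition~\ref{prop-gap}.

\subsection{Reduction to random polynomials}

\begin{proposition}\label{prop-cert}
Let $\sigma\in[s,d)$ and suppose that one of the following holds:
\[
\text{\rm(i)}\ \ \sigma>s\text{ and }\sum_nH_n^\sigma(\Lambda)=\infty;\qquad\text{\rm(ii)}\ \ \sigma=s\text{ and }\liminf_nH_n^s(\Lambda)>0.
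\]
Fix $\theta\in(\sigma/2,\sigma)$ and $\zeta\in\Z^d$. There are $c,C>0$ with the following property. For every large integer $T$ there is a random trigonometric polynomial $P_T$, with spectrum in $\Lambda$ and depending only on the noise after time $T$, such that for all $x\in\T^d$,
\begin{equation}\label{eq-cert1}
\E_x[P_T(x)]=e_\zeta(x),\qquad\E_x\big[e^{c|P_T(x)|}\big]\le C,
\end{equation}
and
\begin{equation}\label{eq-cert2}
\E\sum_\xi|\widehat P_T(\xi)|(1+|\xi|)^{-\theta}\le1/T.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmA}]
It suffices to treat a fixed $\theta\in(s/2,s)$, since \eqref{eq-A} is monotone in $\theta$. Choose $\sigma<2\theta$ satisfying (i) or (ii), and fix $\zeta\in\Z^d$.

By \eqref{eq-cert1}, the sequence $(P_T)$ is bounded in $L^2(\QQ)$. If $F(\omega,x)$ is bounded and depends only on $x$ and the noise before time $T$, then \eqref{eq-root} gives $\E_\QQ[P_TF]=\E_\QQ[e_\zeta F]$. Hence $P_T\to e_\zeta$ weakly in $L^2(\QQ)$. By Mazur's lemma, suitable convex combinations $P'_j$ of $\{P_T:T\ge j\}$ converge strongly. By convexity, they satisfy the exponential bound in \eqref{eq-cert1}, and \eqref{eq-cert2} with $1/j$ on the right. Passing to a subsequence and using Fatou's lemma, we find almost surely a further, random, subsequence along which
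\[
P'_j\to e_\zeta\text{ in }L^2(\mu),\quad\sup_j\int e^{c|P'_j|}\dd\mu<\infty,\quad\sum_\xi|\widehat{P'_j}(\xi)|(1+|\xi|)^{-\theta}\to0.
\]
Work on the event that this holds for every $\zeta$.

Let $f\in L\log L(\mu)$ and suppose that the supremum in \eqref{eq-A} is finite. Young's inequality gives, for every $\varepsilon>0$,
\[
c|P'_j||f|\le\varepsilon e^{c|P'_j|}+|f|\log(1+|f|/\varepsilon).
\]
So the functions $\overline{P'_j}f$ are uniformly integrable with respect to $\mu$, and
\[
\widehat{f\mu}(\zeta)=\lim_j\int\overline{P'_j}f\dd\mu=\lim_j\sum_{\xi\in\Lambda}\overline{\widehat{P'_j}(\xi)}\,\widehat{f\mu}(\xi)=0.
\]
As $\zeta$ is arbitrary, $f=0$. Completeness in $L^p(\mu)$ follows by duality.
\end{proof}

\subsection{Thick points}
For $v\ge0$, set
\[
q_b(v):=\begin{cases}1&\text{if }b<0,\\(1+v)^{-1/2}&\text{if }b=0,\\e^{-b^2v/2}(1+v)^{-3/2}&\text{if }b>0.\end{cases}
\]
For a standard Brownian motion $\mathrm B$ and fixed $A>0$, Girsanov's theorem and the reflection principle give
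\begin{equation}\label{eq-ballot}
\PP(\mathrm B_w\ge bw-A\text{ for all }w\le v)\asymp_{b,A}q_b(v).
\end{equation}
Fix $A=1+\gamma\|\nabla\Phi\|_\infty$ and a slope $a>0$. For $0\le m\le n$, define
\[
G_{m,n}:=\big\{y\in\T^d:X_n(y)-X_u(y)\ge a(n-u)-A\text{ for all }u\in[m,n]\big\}.
\]

\begin{lemma}\label{lem-thick}
We have $\PP(y\in G_{m,n})\asymp q_a(n-m)$, and
\begin{equation}\label{eq-near}
\PP_x(y\in G_{m,n})\asymp q_{a-\gamma}(n-m)\quad\text{if }|x-y|\le e^{-n}.
\end{equation}
Moreover, for every bounded function $K$ and every integer $j\ge1$,
\begin{equation}\label{eq-V}
\Big\|e^{dn}\int_{G_{m,n}}|K(x-y)|^2\dd y\Big\|_{L^j(\PP_x)}\lesssim j\,I_{m,n}(K),
\end{equation}
with a constant independent of $j,m,n,x,K$, where
\[
I_{m,n}(K):=\sup_z\,e^{dn}\int|K(y)|^2\,q_a\big(\min\{n-m,\log_+(e^n|y-z|)\}\big)\dd y.
\]
\end{lemma}

\begin{proof}
The first assertion is \eqref{eq-ballot}. Under $\PP_x$, the process $w\mapsto X_n(y)-X_{n-w}(y)$ is a Brownian motion plus $\gamma\int_{n-w}^n\Phi(e^u(x-y))\dd u$. If $|x-y|\le e^{-n}$, this drift lies between $\gamma w-(A-1)$ and $\gamma w$. So \eqref{eq-near} also follows from \eqref{eq-ballot}.

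For \eqref{eq-V}, take points $y_1,\dots,y_j$, put $y_0=x$, and let
\[
v_i=\min\Big\{n-m,\ \log_+\Big(e^n\min_{l<i}|y_i-y_l|\Big)\Big\}.
\]
The event $\{y_i\in G_{n-v_i,n}\}$ depends only on the noise in the part of the support of $\kappa_{y_i}$ where $n-v_i<u\le n$. This region is disjoint from the supports of $\kappa_{y_0},\dots,\kappa_{y_{i-1}}$. These events are therefore independent under $\PP_x$ and have the same probabilities as under $\PP$. Hence
\[
\PP_x(y_1,\dots,y_j\in G_{m,n})\le C^j\prod_{i=1}^jq_a(v_i).
\]
Bound $q_a(v_i)$ by the sum over the $i$ possible nearest points $y_l$, and integrate in the order $y_j,\dots,y_1$. The $j$-th moment is at most $j!\,(CI_{m,n}(K))^j$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-cert}}
Take $a=\sqrt{2(d-\sigma)}$, so that $a<\gamma$ in case (i) and $a=\gamma$ in case (ii). Write $p=q_{a-\gamma}$ and $c_n=H_n^\sigma(\Lambda)$. Since $T$ is large, $c_n>0$ for all $n\ge T$.

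\step{Step 1. Kernels with spectrum in $\Lambda$.}

By Frostman's construction, there is a probability measure $\pi_n$ on $\Lambda\cap B(0,e^n)$ with
\begin{equation}\label{eq-frost}
\pi_n(B(\xi,r))\lesssim(re^{-n})^\sigma/c_n\quad\text{for all $\xi$ and all $r\ge1$}.
\end{equation}
Indeed, give each point the mass $e^{-\sigma n}$. Going up the dyadic tree, scale the mass of a cube of side $L$ down to $(Le^{-n})^\sigma$ whenever it is larger. The maximal saturated cubes cover the set, so the total mass is $\gtrsim c_n$, and we normalize.

Put $K_n=\sum_\xi\pi_n(\xi)e_\xi$. For $0\le v\le n$ and $r=e^{n-v}$, the bound $\one_{B(0,1/r)}\lesssim r^{-d}\varphi_r$ gives
\[
e^{dn}\int_{B(z,e^{v-n})}|K_n|^2\lesssim e^{dv}\,(\pi_n\otimes\pi_n)\{|\xi-\xi'|\le r\}\lesssim e^{a^2v/2}/c_n.
\]
Likewise, $e^{dn}\|K_n\|_2^2\lesssim e^{a^2n/2}/c_n$ by Parseval's identity. Since $\sum_v(1+v)^{-3/2}<\infty$, summing over annuli around $z$ yields
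\begin{equation}\label{eq-I}
I_{T,n}(K_n)\lesssim c_n^{-1}\big(1+e^{a^2T/2}(1+n-T)^{-3/2}\big).
\end{equation}

\step{Step 2. The choice of weights.}

We take $w_n=\lambda c_n$ for $n$ in a finite interval $J$ of integers greater than $T$, and $w_n=0$ otherwise. In case (i), let $\lambda=1$, and take $J$ far to the right of $T$ with $\sum_Jc_n\in[1,2]$. In case (ii), let $J=(T,T+N]$ and $\lambda=N^{-1/2}$, with $N$ large in terms of $T$. In both cases, by \eqref{eq-I}, we have with constants independent of $T$,
\begin{equation}\label{eq-w}
\sum_nw_np(n-T)\asymp1,\qquad\sup_{m\ge T}\sum_{n\ge m}w_np(n-m)\lesssim1,\qquad\sum_nw_n^2I_{T,n}(K_n)\lesssim1.
\end{equation}
At the same time, the following quantity can be made arbitrarily small:
\begin{equation}\label{eq-small}
\lambda e^{a^2T/4}\sum_{n\in J}e^{(\sigma/2-\theta)n}.
\end{equation}
Since $G_{T,n}$ is $\F_n$-measurable, we may define by It\^o integration
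\[
R(x):=\sum_nw_n\int_{[n,n+1]\times\T^d}K_n(x-y)\,e_\zeta(y)\,\one_{G_{T,n}}(y)\,e^{du/2}\,W(\mathrm du,\mathrm dy).
\]
This is a trigonometric polynomial with spectrum in $\Lambda$.

\step{Step 3. The mean.}

By \eqref{eq-root}, under $\PP_x$ we have $R(x)=M+\gamma e_\zeta(x)\sum_nw_nD_n$, where $M$ is the same integral against $\widetilde W$, and
\[
D_n=\int_n^{n+1}\!\!\int(K_ne_{-\zeta})(x-y)\,\one_{G_{T,n}}(y)\,e^{du}\kappa(e^u(x-y))\dd y\dd u.
\]
Let $D_n^*$ be this integral without the factor $K_ne_{-\zeta}$. On its domain, $|x-y|\le e^{-n}/10$. For large $T$ and $|\xi|\le e^n$, it follows that $2\pi|(\xi-\zeta)\cdot(x-y)|\le1$. Hence
\[
D_n^*/2\le\operatorname{Re}D_n\le|D_n|\le D_n^*.
\]
By translation invariance, $\E_x[R(x)]=z_Te_\zeta(x)$ for a constant $z_T$. By \eqref{eq-near} and \eqref{eq-w}, $\operatorname{Re}z_T\gtrsim1$. We set $P_T:=R/z_T$.

\step{Step 4. The exponential moment.}

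The variable $D_n^*$ is bounded and $\F_n$-measurable. As $G_{T,n}\subset G_{m,n}$, we get from \eqref{eq-near} that $\E_x[D_n^*|\F_m]\lesssim p(n-m)$ for $T\le m\le n$. So $\E_x[\sum_{n\ge m}w_nD_n^*|\F_m]\le C$ by \eqref{eq-w}. Ordering the indices and conditioning successively, we obtain
\[
\E_x\Big[\Big(\sum_nw_nD_n^*\Big)^j\Big]\le j!\,C^j\quad\text{for all }j\ge1.
\]

Let $M'$ be the real or imaginary part of $M$. It is the terminal value of a continuous martingale with
\[
\langle M'\rangle\lesssim\sum_nw_n^2e^{dn}\int_{G_{T,n}}|K_n(x-y)|^2\dd y.
\]
By \eqref{eq-V} and \eqref{eq-w}, $\|\langle M'\rangle\|_{L^j(\PP_x)}\lesssim j$. Since $e^{\pm2cM'-2c^2\langle M'\rangle}$ has mean at most $1$, the Cauchy--Schwarz inequality gives, for small $c$,
\[
\E_x\big[e^{\pm cM'}\big]\le\big(\E_x\big[e^{2c^2\langle M'\rangle}\big]\big)^{1/2}\lesssim1.
\]
This proves \eqref{eq-cert1}.

\step{Step 5. The Fourier coefficients.}

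By the It\^o isometry under $\PP$ and Lemma~\ref{lem-thick},
\[
\E|\widehat R(\xi)|\lesssim\sum_nw_n\pi_n(\xi)\big(e^{dn}q_a(n-T)\big)^{1/2}\le e^{a^2T/4}\sum_nw_n\pi_n(\xi)e^{\sigma n/2}.
\]
Since $\theta<\sigma$, \eqref{eq-frost} gives $\sum_\xi\pi_n(\xi)(1+|\xi|)^{-\theta}\lesssim e^{-\theta n}/c_n$. So the left side of \eqref{eq-cert2} is at most a constant times \eqref{eq-small}. This proves Proposition~\ref{prop-cert}.\qed

\subsection{Proof of Proposition~\ref{prop-gap}}
Let $n_j=j^2$ and $v_j=(\log j)/\beta$. Choose $\xi_j\in\Z^d$ with $|\xi_j|=\lfloor e^{n_j}/2\rfloor$, and let $\Lambda$ be the union, over all large $j$, of the sets
\[
\Lambda_j=\Z^d\cap B(\xi_j,e^{n_j-v_j}).
\]
For $0<\sigma\le d$, we have $H_{n_j}^\sigma\gtrsim e^{-\sigma v_j}$ and $H_n^\sigma\lesssim\sum_{n_j\le n+2}e^{\sigma(n_j-v_j-n)}$. So $\sum_nH_n^\sigma$ converges exactly when $\sum_jj^{-\sigma/\beta}$ does, and $\Dim\Lambda=\beta$.

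We repeat the construction above with $a=2\gamma$. At time $n_j$ we use the uniform measure on $\Lambda_j$ and the set $G_{n_j-v_j,n_j}$. Since $|K_{n_j}|\le1$, $e^{dn_j}\|K_{n_j}\|_2^2\lesssim e^{dv_j}$ and $2\gamma^2\le d$, we have
\[
I_{n_j-v_j,n_j}(K_{n_j})\lesssim I_j:=e^{(d-2\gamma^2)v_j}.
\]
Put $p_j=q_\gamma(v_j)$. Then $p_j^2/I_j=j^{-D_{\gamma,d}/\beta}(1+v_j)^{-3}$ is not summable. Use the weights $w_{n_j}=p_j/I_j\le1$ on a block of indices with $n_j-v_j>T$ and $\sum p_j^2/I_j\in[1,2]$.

The first and third bounds in \eqref{eq-w} now read $\sum w_{n_j}p_j\asymp1$ and $\sum w_{n_j}^2I_j\lesssim1$. The variables $w_{n_j}D_{n_j}^*$ are independent and uniformly bounded, and their sum has bounded mean. So this sum has a bounded exponential moment, and Steps 3 and 4 give \eqref{eq-cert1}. When $\widehat{f\mu}|_\Lambda=0$, the proof of Theorem~\ref{thmA} does not use \eqref{eq-cert2}, and it gives $f=0$.\qed

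\section{Spectral gaps on small frequency sets}\label{S-B}
In this section we prove Theorem~\ref{thmB}.

Put $\Gamma=\Lambda\cup(-\Lambda)\cup\{0\}$. By assumption, there are $0<\varepsilon<\sigma<s$ with $H_n^\sigma(\Gamma)\lesssim e^{-\varepsilon n}$. Let $\eta=\varepsilon/(6d+2)$. For $k\ge1$, set
\begin{gather*}
t_k=k^{1/3},\qquad h_k=t_{k+1}-t_k\asymp k^{-2/3},\qquad\rho_k=e^{(1+\eta)t_k},\\
Z_k=\gamma(X_{t_{k+1}}-X_{t_k}),\qquad\Gamma_k=\Gamma\cap B(0,\rho_{k+1}).
\end{gather*}
In this section, $\E_k$ denotes the conditional expectation given $\F_{t_k}$. We shall construct real random functions $Z'_k$ and define
\begin{equation}\label{eq-scheme}
\nu_1\equiv1,\qquad\nu_{k+1}=\varphi_{\rho_{k+1}}*\big(\nu_k(1+Z'_k)\big).
\end{equation}

\begin{proposition}[Constrained increments]\label{prop-Z}
There are continuous $\F_{t_{k+1}}$-measurable functions $Z'_k$ such that:
\begin{itemize}
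\item[(Z1)] $|Z'_k|\le1/2$, and the conditional law of $Z'_k$ given $\F_{t_k}$ is symmetric;
\item[(Z2)] the Fourier coefficients of $\nu_kZ'_k$ vanish on $\Gamma_k$;
\item[(Z3)] $\E_k[Z'_k(x)^2]\le\gamma^2h_k+Ck^{-2}$ and $\E_k[Z'_k(x)^4]\le Ck^{-4/3}$, with $C$ deterministic;
\item[(Z4)] $\sum_k\E\int\nu_k(Z_k-Z'_k)^2\dd x<\infty$.
\end{itemize}
\end{proposition}

By induction, (Z1) and (Z2) up to index $k-1$ imply that $\nu_k$ has spectrum in $B(0,\rho_k)$, and that
\begin{equation}\label{eq-inv}
2^{-k}\le\nu_k\le2^k,\qquad\int\nu_k=1,\qquad\widehat{\nu_k}|_\Lambda=0,\qquad\E[\nu_k]\equiv1.
\end{equation}

\subsection{Derivation of Theorem~\ref{thmB} from Proposition~\ref{prop-Z}}\

\step{Step 1. The entropy is bounded.}

Let $\mathcal E_k=\int\nu_k\log(\nu_k/\mu_{t_k})\dd x$ and $\widetilde\nu_k=\nu_k(1+Z'_k)$. Recall that $\mu_{t_{k+1}}=\mu_{t_k}e^{Z_k-\gamma^2h_k/2}$. By Taylor's formula, (Z1) and (Z3),
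\[
\E_k\Big[(1+Z'_k)\Big(\log(1+Z'_k)-Z_k+\frac{\gamma^2h_k}2\Big)\Big]=\frac12\E_k\big[(Z_k-Z'_k)^2\big]+O(k^{-4/3}).
\]
Therefore
\[
\E\int\widetilde\nu_k\log\frac{\widetilde\nu_k}{\mu_{t_{k+1}}}\le\E\mathcal E_k+\frac12\E\int\nu_k(Z_k-Z'_k)^2+Ck^{-4/3}.
\]
By Jensen's inequality, the convolution in \eqref{eq-scheme} does not increase $\int\widetilde\nu_k\log\widetilde\nu_k$. It changes $\int\widetilde\nu_k\log\mu_{t_{k+1}}$ by at most $C\|\nabla X_{t_{k+1}}\|_\infty/\rho_{k+1}$, whose mean is $O(t_ke^{-\eta t_k})$ by \eqref{eq-sup}. All these errors are summable, so (Z4) gives $\sup_k\E\mathcal E_k<\infty$.

\step{Step 2. The limit measure.}

Since $|1-\widehat\varphi_\rho(\xi)|\lesssim|\xi|/\rho$, each sequence $(\widehat{\nu_k}(\xi))_k$ is the sum of a bounded martingale and a convergent sequence. So $\nu_k\dd x$ converges weakly, almost surely, to a probability measure $\nu$. By \eqref{eq-inv}, $\widehat\nu|_\Lambda=0$ and $\E\nu$ is the Lebesgue measure. The functional
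\[
\Ent(\nu|\mu)=\sup_{\psi\in C(\T^d;\R)}\Big\{\int\psi\dd\nu-\int(e^\psi-1)\dd\mu\Big\}
\]
is non-negative and jointly lower semi-continuous. It equals $\int(f\log f-f+1)\dd\mu$ if $\nu=f\mu$, and it is infinite if $\nu$ is not absolutely continuous with respect to $\mu$. As $\E\Ent(\nu_k|\mu_{t_k})=\E\mathcal E_k$, Fatou's lemma shows that almost surely $\nu=f\mu$ with $f\in L\log L(\mu)$.

\step{Step 3. From absolute continuity to equivalence.}

Take a jointly measurable version of $f$. Since $\E\nu$ is the Lebesgue measure, $\E_x[f(\cdot,x)]=1$ for almost every $x$. For an integer $T$, write $\omega=(\omega',\omega'')$ for the noise before and after time $T$. Let $E_T$ be the set of $(\omega,x)$ at which
\[
\PP_x\big(f(\cdot,x)>0\,\big|\,\omega''\big)>0.
\]
As $T\to\infty$, this conditional probability tends to $\PP_x(f(\cdot,x)>0)>0$, by backward martingale convergence and Kolmogorov's zero-one law. Hence $\QQ(\bigcup_TE_T)=1$.

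Take independent copies $\omega'_1,\omega'_2,\dots$ of $\omega'$. Each $\mu(\omega'_j,\omega'')$ differs from $\mu(\omega)$ by a continuous positive density. So each $\nu(\omega'_j,\omega'')$ has a density $f_{T,j}\in L\log L(\mu(\omega))$, and its coefficients vanish on $\Lambda$. The laws of $\omega'$ under $\PP$ and $\PP_x$ are equivalent. By Fubini's theorem, almost surely, for $\mu$-almost every $x$ with $(\omega,x)\in E_T$, some $f_{T,j}(x)$ is positive. A convex combination of all the $f_{T,j}$, with positive weights decreasing fast enough to stay in $L\log L(\mu)$, has the required properties.\qed

\subsection{Proof of Proposition~\ref{prop-Z}}
For $k$ below a large constant we take $Z'_k=0$. Now let $k$ be large, and suppose that $Z'_1,\dots,Z'_{k-1}$ satisfy (Z1)--(Z3). Write $t=t_k$ and $h=h_k$. We regard $\kappa_x$ as an element of the Hilbert space
\[
\mathcal H=L^2([t,t+h]\times\T^d).
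\]

\step{Step 1. Covering the frequencies.}

We can cover $\Gamma_k$ by balls $B(\xi_i,L_i)$ with $\sum_iL_i^\sigma\lesssim\rho_k^{\sigma-\varepsilon}$. Enlarge each radius to $e^{l_i}$, where $l_i=\lceil\max\{\log L_i,\eta t\}\rceil$. Then
\begin{equation}\label{eq-cover}
\sum_ie^{-\sigma(t-l_i)}\lesssim e^{-(\varepsilon-2d\eta)t}.
\end{equation}
In particular, $\eta t\le l_i\le t$.

\step{Step 2. Decomposing the torus according to the mass.}

For each integer $l\in[1,t]$, note that $t_{l^3}=l$ and define
\[
\varpi_l=\nu_{l^3}*\Theta_l,\quad\text{where }\Theta_l(z)=e^{dl}(1+e^l|z|)^{-d-1}.
\]
Then
\begin{equation}\label{eq-omega}
\int\varpi_l\lesssim1,\qquad\varpi_l(x+z)\le(1+e^l|z|)^{d+1}\varpi_l(x),\qquad\nu_{l^3}\lesssim e^{d\eta l}\varpi_l.
\end{equation}
The last bound holds because $\nu_{l^3}=\Psi_\rho*\nu_{l^3}$ and $|\Psi_\rho|\lesssim e^{d\eta l}\Theta_l$ for $\rho=e^{(1+\eta)l}$.

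Let $\overline\nu(y)$ be the average of $\nu_k$ over $B(y,e^{-t})$. Define
\begin{align*}
\mathcal B_k&=\big\{y:\overline\nu(y)>e^{(d+1)\eta t+(d-\sigma)(t-l)}\varpi_l(y)\text{ for some integer }l\in[1,t]\big\},\\
S_j&=\big\{y\notin\mathcal B_k:2^j\le\overline\nu(y)<2^{j+1}\big\},\qquad|j|\le k.
\end{align*}
By \eqref{eq-inv}, these sets partition $\T^d$. Let $\mathscr D_l$ be the partition of $\T^d$ into cubes of side $1/\lceil e^l\rceil$, and let $N_j(l)$ be the number of these cubes that meet $S_j$. By \eqref{eq-omega}, such a cube $I$ satisfies
\[
2^j\lesssim e^{(d+1)\eta t+(d-\sigma)(t-l)}\,e^{dl}\int_I\varpi_l.
\]
Summing over these cubes gives
\begin{equation}\label{eq-count}
2^je^{-dt}N_j(l)\lesssim e^{(d+1)\eta t}e^{-\sigma(t-l)}.
\end{equation}

\step{Step 3. The directions to be removed.}

Let $\mathcal V_j\subset\mathcal H$ be spanned by the real and imaginary parts of the functions
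\[
(u,y)\mapsto\one_{S_j\cap I}(y)\int\nu_k(x)\,e_{-\xi_i}(x)\,(x-x_I)^\alpha\,\kappa_x(u,y)\dd x.
\]
Here $i$ runs over the cover, $I\in\mathscr D_{l_i}$ has center $x_I$, and $|\alpha|\le k$. Thus
\[
\dim\mathcal V_j\le2(k+1)^d\sum_iN_j(l_i).
\]
Let $\Pi$ be the orthogonal projection onto
\[
\mathcal V=L^2([t,t+h]\times\mathcal B_k)\oplus\bigoplus_{|j|\le k}\mathcal V_j.
\]
The sum is orthogonal since the supports are disjoint, and $\Pi$ is $\F_t$-measurable.

If $\psi\in\mathcal V_j$ is a unit vector, the Cauchy--Schwarz inequality gives
\[
\int\nu_k(x)\langle\kappa_x,\psi\rangle^2\dd x\lesssim e^{-dt/2}\iint\psi(u,y)^2\Big(\int\nu_k(x)\kappa_x(u,y)\dd x\Big)\dd u\dd y\lesssim2^je^{-dt},
\]
because the inner integral is $O(e^{-dt/2}\overline\nu(y))$. Also, $\int\nu_k(x)\kappa_x(u,y)^2\dd x\lesssim\overline\nu(y)$. Sum over orthonormal bases of the spaces $\mathcal V_j$, and use \eqref{eq-cover}, \eqref{eq-count} and $(3d+1)\eta=\varepsilon/2$. We obtain the key estimate
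\begin{equation}\label{eq-cost}
\int\nu_k(x)\|\Pi\kappa_x\|^2\dd x\lesssim\int_{\mathcal B_k}\overline\nu+k^{d+1}e^{-\varepsilon t/2}.
\end{equation}

\step{Step 4. Construction of $Z'_k$.}

Put $Z^0(x)=\gamma W((1-\Pi)\kappa_x)$. Given $\F_t$, the fields $Z^0$ and $Z_k-Z^0$ are independent, centered and Gaussian. By Jensen's inequality and \eqref{eq-sup}, for every $q\ge1$,
\begin{equation}\label{eq-Z0}
\big(\E_k\|Z^0\|_\infty^q\big)^{1/q}\le\big(\E\|Z_k\|_\infty^q\big)^{1/q}\lesssim_qk^{-1/6}.
\end{equation}
For $\xi\in\Gamma_k$, we have
\[
\widehat{\nu_kZ^0}(\xi)=\gamma W((1-\Pi)F_\xi),\quad\text{where }F_\xi=\int\nu_k(x)e_{-\xi}(x)\kappa_x\dd x.
\]
Choose $i$ with $|\xi-\xi_i|\le e^{l_i}$. If $y\in I\in\mathscr D_{l_i}$ and $\kappa_x(u,y)\ne0$, then $|x-x_I|\lesssim e^{-l_i}$. At such points $x$, the function $e_{\xi_i-\xi}$ differs from its Taylor polynomial of degree $k$ at $x_I$ by at most $C^k/k!$. Use this approximation on each $S_j\cap I$. Since $\nu_k\le2^k$, we get $\|(1-\Pi)F_\xi\|\le C^k/k!$ with a larger $C$. Hence the real function
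\[
r=\nu_k^{-1}\sum_{\xi\in\Gamma_k}\widehat{\nu_kZ^0}(\xi)\,e_\xi
\]
satisfies $(\E_k\|r\|_\infty^4)^{1/4}\lesssim2^k\rho_k^dC^k/k!\lesssim k^{-20}$. Define
\[
Z'_k=(Z^0-r)\,\one_{\{\|Z^0-r\|_\infty\le1/2\}}.
\]
Then (Z1) and (Z2) hold. By \eqref{eq-Z0} and Markov's inequality, the indicator vanishes with conditional probability $O(k^{-20})$. By H\"older's inequality,
\[
\big(\E_k|Z'_k(x)-Z^0(x)|^4\big)^{1/4}\lesssim k^{-2}.
\]
As $Z^0(x)$ is conditionally Gaussian with variance at most $\gamma^2h$, this gives (Z3). It also gives
\begin{equation}\label{eq-diff}
\E_k\big[(Z_k-Z'_k)(x)^2\big]\lesssim\|\Pi\kappa_x\|^2+k^{-4}.
\end{equation}
This completes the inductive construction. It remains to prove (Z4).

\step{Step 5. The exceptional set has small mass.}

Since $\sigma<s$, we can fix $p\in(1,2)$ with $p\gamma^2/2\le d-\sigma$. By (Z1), (Z3) and Taylor's formula, for every $m$,
\[
\E_m\big[(1+Z'_m)^p\big]\le\exp\big(p(p-1)\gamma^2h_m/2+Cm^{-4/3}\big).
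\]
For $m\ge l^3$ and $g\ge0$, Jensen's inequality and \eqref{eq-omega} give
\[
\int(\varphi_{\rho_{m+1}}*g)^p\,\varpi_l^{1-p}\le\int g^p\,\big(\varphi_{\rho_{m+1}}*\varpi_l^{1-p}\big)\le\Big(1+\frac{Ce^l}{\rho_{m+1}}\Big)\int g^p\,\varpi_l^{1-p}.
\]
Here $\sum_{m\ge l^3}e^l/\rho_{m+1}\lesssim l^2e^{-\eta l}\lesssim1$. Iterate these two inequalities from $m=l^3$ to $m=k-1$, starting from the last bound in \eqref{eq-omega}. We obtain
\[
\E\int\nu_k^p\,\varpi_l^{1-p}\lesssim\exp\big((p-1)\big[d\eta l+(d-\sigma)(t-l)\big]\big).
\]
Since $l\le t$, Jensen's inequality and \eqref{eq-omega} give the same bound with $\overline\nu$ in place of $\nu_k$. By the definition of $\mathcal B_k$,
\[
\E\int_{\mathcal B_k}\overline\nu\le\sum_{1\le l\le t}e^{-(p-1)[(d+1)\eta t+(d-\sigma)(t-l)]}\,\E\int\overline\nu^{\,p}\varpi_l^{1-p}\lesssim te^{-(p-1)\eta t}.
\]
As $t=k^{1/3}$, this is summable in $k$. Together with \eqref{eq-cost} and \eqref{eq-diff}, it proves (Z4).\qed

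\section{Interpolation on uniformly small frequency sets}\label{S-C}
In this section we prove Theorem~\ref{thmC}.

\subsection{A chaining lemma}
The following is the estimate of Rudelson and Vershynin \cite{RuV08}. We need it for an arbitrary sub-family of polynomials, so we recall its proof.

\begin{lemma}\label{lem-RV}
Let $\mathcal P$ be a family of trigonometric polynomials with spectra in a common set of $N$ points and with $\sum_\xi|\widehat P(\xi)|\le\sqrt S$. Let $x_1,\dots,x_n\in\T^d$, let $0\le m_z\le m$, and let $\epsilon_z$ be independent random signs. Then
\[
\E\sup_{P\in\mathcal P}\Big|\sum_z\epsilon_zm_z|P(x_z)|^2\Big|\lesssim\sqrt{mS}\,\log^2(2nN)\,R,\quad\text{where }R^2=\sup_{P\in\mathcal P}\sum_zm_z|P(x_z)|^2.
\]
\end{lemma}

\begin{proof}
We may assume that $0\in\mathcal P$. The process is sub-Gaussian for the metric $2\sqrt m\,R\max_z|P(x_z)-P'(x_z)|$. The vectors $(P(x_z))_z/\sqrt S$ lie in the absolutely convex hull of $N$ unit vectors of $\ell_\infty^n$. By Maurey's empirical method and the volume bound, the metric entropy of this hull at radius $u\le1$ is
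\[
\lesssim\min\big\{u^{-2}\log(2n)\log(2N),\ n\log(3/u)\big\}.
\]
Dudley's integral, split at $u=1/n$, gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
For a real function or measure $w$, let
\[
\NN(w)=\sup\Big|\int|P|^2w\Big|,
\]
where $P$ runs over the trigonometric polynomials with spectrum in $\Lambda$ and $\|P\|_2\le1$. Let $\eta>0$ be small. The constants in the exponents $O(\eta)$ below depend only on $d$ and $\gamma$.

\step{Step 1. A truncated chaos.}

In this section, let $t_j=j^2$, $\ell_j=t_{j+1}-t_j$ and $Y_j=X_{t_{j+1}}-X_{t_j}$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Define
\[
U_j=z_j^{-1}e^{\gamma Y_j-\gamma^2\ell_j/2}\,\chi\big(Y_j-(\gamma+\eta)\ell_j\big),
\]
where the constant $z_j$ is chosen so that $\E U_j\equiv1$. By Girsanov's theorem, $z_j=\E\chi(Y_j(0)-\eta\ell_j)$, so $\prod_jz_j>0$. For a large integer $J$ and $j\ge J$, put
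\[
w_j=\prod_{J\le i<j}U_i.
\]
The positive martingale $w_j\dd x$ converges weakly to a measure $\mu'\le C\mu/\mu_{t_J}$. With $b=\gamma^2/2+\gamma\eta$, we have $U_j\lesssim e^{b\ell_j}$ and $w_j\lesssim e^{bt_j}$. Here and below, the constants do not depend on $J$.

Fix $j\ge J$ and write $t=t_j$, $\rho=e^{(1+\eta)t}$ and $\Delta=w_{j+1}-w_j$. Since $J$ is large, $t_{j+1}\le(1+\eta/2)t$. A derivative of $w_j$ or $w_{j+1}$ of order at most $m$ is a sum of $O(j^m)$ terms. Each is bounded by $C_me^{bt_{j+1}}$ times a product of derivatives of the $Y_i$, $i\le j$, of total order at most $m$. By \eqref{eq-sup}, both $C^m$-norms therefore have mean $\lesssim_me^{(m+b+1)t_{j+1}}$. Taking $m$ large, we see that
\[
\delta:=\|w_j-\Psi_\rho*w_j\|_\infty+\|w_{j+1}-\Psi_\rho*w_{j+1}\|_\infty\quad\text{satisfies}\quad\E\delta\lesssim e^{-t}.
\]

\step{Step 2. Localization in frequency.}

Let $\mathcal P$ consist of the polynomials in the definition of $\NN$ whose spectrum has diameter at most $6\sqrt d\rho$, and let $\NN_{\rm loc}$ be the supremum over $\mathcal P$. Split the spectrum of a general $P$ along a grid of cubes of side $3\rho$. In $\int|P|^2(\Psi_\rho*\Delta)$, only cubes that touch interact. Hence
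\[
\NN(\Psi_\rho*\Delta)\le3^d\NN_{\rm loc}(\Psi_\rho*\Delta),\quad\text{and so}\quad\NN(\Delta)\lesssim\NN_{\rm loc}(\Delta)+\delta.
\]
By \eqref{eq-upper}, every $P\in\mathcal P$ satisfies $\sum_\xi|\widehat P(\xi)|\lesssim\rho^{\beta/2}$. Multiplying $P$ by a character does not change $|P|$, and moves its spectrum into $B(0,6\sqrt d\rho)$. So Lemma~\ref{lem-RV} applies to $\mathcal P$ with $S\lesssim\rho^\beta$ and $N\lesssim\rho^d$.

\step{Step 3. Symmetrization on grids.}

Let $M=\lfloor e^t\rfloor$. For $y\in\T^d$, put $x_z=y+z/M$ with $z\in\{0,\dots,M-1\}^d$. Then
\[
\int|P|^2\Delta=\int_{\T^d}M^{-d}\sum_z|P(x_z)|^2\,w_j(x_z)\big(U_j(x_z)-1\big)\dd y.
\]
For fixed $y$, the variables $U_j(x_z)$ are independent, have mean $1$, and are independent of $w_j$. We symmetrize conditionally on $w_j$ and apply Lemma~\ref{lem-RV} with
\[
m_z=M^{-d}w_{j+1}(x_z)\lesssim e^{(-s+O(\eta))t}.
\]

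To bound $R$, note that a polynomial $F$ with spectrum in $B(0,C\rho)$ equals $\Psi_{C\rho}*F$, and so $\sum_z|F(x_z)|\lesssim\rho^d\int|F|$. Applying this to $F=(\Psi_\rho*w_j)|P|^2$ and to $F=|P|^2$, we get
\[
R^2\lesssim\|U_j\|_\infty(\rho/M)^d\big(\NN(w_j)+\delta\big)\lesssim e^{O(\eta)t}\big(\NN(w_j)+\delta\big).
\]
Together with Step 2, this gives
\[
\E\NN(\Delta)\lesssim e^{(\beta-s+O(\eta))t/2}\big(1+\E\NN(w_j)\big)^{1/2}+e^{-t}.
\]

\step{Step 4. Conclusion.}

Since $\beta<s$, we may fix $\eta$ so that the exponent above is negative. Put $\tau_j=\E\NN(w_j-1)$. Then $\tau_J=0$, and for some $c>0$,
\[
\tau_{j+1}\le\tau_j+Ce^{-cj^2}(2+\tau_j).
\]
So $\sup_{j\ge J}\tau_j\to0$ as $J\to\infty$. We also have $\NN(\mu'-\mathrm dx)\le\liminf_j\NN(w_j-1)$. By Fatou's lemma and Markov's inequality, the probability that $\NN(\mu'-\mathrm dx)\le1/2$ tends to $1$. Hence almost surely this inequality holds for some $J$, which is the first assertion of Theorem~\ref{thmC}.

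It follows that $\{e_\xi\}_{\xi\in\Lambda}$ is a Riesz sequence in $L^2(\mu')$. So every element of $\ell^2(\Lambda)$ equals $\widehat{f'\mu'}|_\Lambda$ for some $f'\in L^2(\mu')$. Since $\mathrm d\mu'/\mathrm d\mu$ is bounded, $f=f'\,\mathrm d\mu'/\mathrm d\mu$ belongs to $L^2(\mu)$.\qed

\end{document}
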